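\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,total={16.5cm,23.2cm}]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\md}{mod}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\oT}{\overline{\mathcal T}}
\newcommand{\oF}{\overline{\mathcal F}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
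\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A quadratic form approach to the $\tau$-Brauer-Thrall conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a piecewise quadratic form to each $\tau$-tilting pair of a finite dimensional algebra. We show that the $g$-vector fan contains every integer vector if and only if it is dense and all these forms are positive. It follows that one sufficiently large brick which is close to being $\tau$-rigid forces the existence of infinitely many bricks of the same length. We also show, over any field, that an algebra with no brick of length between $s$ and $2s-2$, for a single $s\geq2$, is $\tau$-tilting finite.
\end{abstract}

\maketitle

\section{Introduction}

Since Gabriel's theorem, quadratic forms have been a standard tool for recognising finite representation type. For many classes of algebras the Tits form is either weakly positive, and there are finitely many indecomposable modules, or it takes a non-positive value on some dimension vector, and there is an infinite family, see \cite{Rin}. In this paper we construct forms which play a similar role in $\tau$-tilting theory, for arbitrary finite dimensional algebras.

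A \emph{brick} is a module whose endomorphism algebra is a division ring. By \cite{DIJ}, an algebra $A$ is $\tau$-tilting finite precisely when it has finitely many bricks. Schroll and Treffinger \cite{ST} proved the brick version of the first Brauer-Thrall conjecture: the bricks of a $\tau$-tilting infinite algebra have unbounded length. The brick version of the second one was proposed in \cite{Mou,STV}.

\begin{conjecture}[Second $\tau$-Brauer-Thrall conjecture]\label{conj}
A $\tau$-tilting infinite algebra over an algebraically closed field has infinitely many non-isomorphic bricks of the same length.
\end{conjecture}

The conjecture is known for special biserial algebras \cite{STV} and for algebras whose Krull-Gabriel dimension is defined \cite{Sch}, among others. The strongest general result is due to Mousavand and Paquette \cite[Theorem A]{MP4}. They show that if some integer vector lies outside the $g$-vector fan of $A$, then $A$ has infinitely many bricks of the same dimension vector, all stable for a common weight. Demonet \cite[Question 3.49]{Dem} asked whether every $\tau$-tilting infinite algebra has such an integer vector.

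To find one, Mousavand and Paquette use the \emph{$\tau$-convergence property} \cite{MP2}. This asks for an infinite family of indecomposable $\tau$-rigid modules whose endomorphism algebras have dimension growing less than quadratically in the length. In \cite[Corollary F]{MP4} they reduce Conjecture~\ref{conj} to minimal $\tau$-tilting infinite algebras whose $g$-vector fan is dense and almost all of whose bricks are faithful. They observe that it would suffice to prove $\tau$-convergence for these algebras, and ask which of them have it.

We do not prove Conjecture~\ref{conj} in general. We show that $\tau$-convergence can fail for these algebras, and we replace it by a criterion which is both necessary and sufficient. We write $\ell(M)$ for the length of a module $M$.

\begin{theorem}\label{thm:main}
Let $A$ be a finite dimensional algebra with $n$ simple modules over an algebraically closed field $K$. The following are equivalent.
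\begin{enumerate}
\item[(a)] The $g$-vector fan of $A$ contains $\ZZ^n$.
\item[(b)] The $g$-vector fan of $A$ is dense in $\RR^n$, and for every functorially finite torsion class, with torsion functor $t$, there is a constant $c>0$ such that every $\tau$-rigid module $T$ satisfies
\[
\dim_K\End_A(T/tT)\ \geq\ c\,\ell(T/tT)^2 .
\]
\end{enumerate}
In particular, if \textup{(b)} fails then $A$ has infinitely many bricks of the same length.
\end{theorem}

For the zero torsion class, the failure of the inequality is essentially $\tau$-convergence. The other torsion classes cannot be left out.

\begin{proposition}\label{prop:example}
There is a monomial algebra of dimension $14$ which is minimal $\tau$-tilting infinite, has a dense $g$-vector fan and only finitely many unfaithful bricks, and does not have the $\tau$-convergence property.
\end{proposition}

Our second result removes the $\tau$-rigidity hypothesis, and its constant depends only on the dimension of the algebra. It also shows that in a minimal counterexample to Conjecture~\ref{conj}, quadratically many endomorphisms are already visible on the top of a $\tau$-rigid module.

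\begin{theorem}\label{thm:bounds}
For every $m$ there is a constant $c_m>0$ with the following property. Let $A$ be an algebra of dimension at most $m$ over an algebraically closed field $K$, with finitely many bricks of each length. Then every $A$-module $M$ satisfies
\begin{equation}\label{eq:all}
\dim_K\End_A(M)+\dim_K\Hom_A(M,\tau M)\ \geq\ c_m\,\ell(M)^2 .
\end{equation}
If $A$ is moreover minimal $\tau$-tilting infinite, there is $c>0$ such that, for every indecomposable $\tau$-rigid module $T$, the image of $\End_A(T)$ in $\End_A(\tp T)$ has dimension at least $c\,\ell(T)^2$.
\end{theorem}

So a single module violating \eqref{eq:all} proves Conjecture~\ref{conj} for $A$. Such a module may be taken over any quotient algebra of $A$. For example, it is enough to find one brick $B$ of length greater than $c_m^{-1/2}$ which is $\tau$-rigid over $A/\operatorname{Ann}B$. Mousavand and Paquette \cite{MP3} showed that a $\tau$-tilting infinite algebra has infinitely many bricks with $\Hom_A(B,\tau B)\neq0$. By \eqref{eq:all}, in a counterexample to Conjecture~\ref{conj} this space has dimension at least $c_m\ell(B)^2-1$ for every brick $B$.

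Our last result holds for all algebras over all fields and sharpens the main theorem of \cite{ST}. It is a brick analogue of Bongartz's theorem \cite{Bon} that the lengths of indecomposable modules have no gaps.

\begin{theorem}\label{thm:gap}
Let $A$ be a finite dimensional algebra over any field and let $s\geq2$. If no brick $B$ satisfies $s\leq\ell(B)\leq2s-2$, then $A$ is $\tau$-tilting finite and every brick has length less than $s$.
\end{theorem}

The factor $2$ cannot be lowered below the golden ratio. Indeed, by \cite{AHIKM} there are $\tau$-tilting finite algebras whose fans have the rays $\pm(1,0)$, $\pm(0,1)$ and any initial segment of $(1,-1)$, $(2,-1)$, $(3,-2)$, $(5,-3),\dots$. The lengths of their bricks are the Fibonacci numbers up to a given one.

The forms behind Theorems~\ref{thm:main} and \ref{thm:bounds} are built from $c$-vectors and from Fei's tropical $F$-polynomials \cite{Fei}. We find rational zeros by the classical argument that an interior minimum of a quadratic form lies in its radical. A quadratic form is used to produce an integer vector outside the fan already in \cite[\S6]{MP2}. The proof of Theorem~\ref{thm:gap} interpolates the mutation of simple-minded collections of \cite{KY}.

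\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Setting}
In Sections~\ref{sec:main} and \ref{sec:bounds} the field $K$ is algebraically closed and, without loss of generality, $A$ is basic. Modules are finite dimensional right modules, so $\ell(M)=\dim_KM$. We write $P(i)$ and $I(i)$ for the indecomposable projective and injective modules, $\nu$ for the Nakayama functor, and $\hom(M,N)$ for $\dim_K\Hom_A(M,N)$.

The dimension vector of $M$ is $[M]\in\ZZ^n$. For $\theta\in\RR^n$ we put $\theta(M)=\langle\theta,[M]\rangle$, using the standard inner product. The norm $\|\cdot\|$ is the sum of the absolute values of the coordinates, and $\eta<\theta$ means that $\eta_i<\theta_i$ for all $i$.

\subsection{$\tau$-tilting theory}
The $g$-vector $g^M$ of a module $M$ records its minimal projective presentation. By \cite{AR}, for every module $L$ we have
\begin{equation}\label{eq:AR}
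g^M(L)=\hom(M,L)-\hom(L,\tau M).
\end{equation}
A pair $(T,P)$, with $P$ projective, is \emph{$\tau$-rigid} if $\Hom_A(T,\tau T)=0=\Hom_A(P,T)$. We do not require it to be basic. Its \emph{weight} is $g^T-g^P$. A basic $\tau$-rigid pair is \emph{$\tau$-tilting} if it has $n$ indecomposable summands.

We use the following facts from \cite{AIR,DIJ}.
\begin{itemize}
\item If $T$ is $\tau$-rigid, then $\Ext^1_A(T,\Fac T)=0$.
\item Every basic $\tau$-rigid pair is a summand of a $\tau$-tilting pair.
\item The weights of the indecomposable summands of a $\tau$-tilting pair form a basis of $\ZZ^n$.
\item The map $(U,Q)\mapsto\Fac U$ is a bijection from $\tau$-tilting pairs to functorially finite torsion classes. The corresponding torsion-free class is $\Sub(\tau U\oplus\nu Q)$.
\end{itemize}
The \emph{cone} of a basic $\tau$-rigid pair is spanned by the weights of its indecomposable summands. These cones form the \emph{$g$-vector fan}. An integer vector lies in the fan if and only if it is the weight of a $\tau$-rigid pair. The interiors of the maximal cones are called \emph{chambers}.

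For $\theta\in\RR^n$, let $\cT_\theta$ (respectively $\oT_\theta$) consist of the modules all of whose non-zero quotients $N$ satisfy $\theta(N)>0$ (respectively $\theta(N)\geq0$). Let $\cF_\theta$ (respectively $\oF_\theta$) consist of the modules all of whose non-zero submodules $N$ satisfy $\theta(N)<0$ (respectively $\theta(N)\leq0$). Then $(\cT_\theta,\oF_\theta)$ and $(\oT_\theta,\cF_\theta)$ are torsion pairs \cite{BKT}. For a fixed module $M$, the conditions $M\in\cT_\theta$ and $M\in\cF_\theta$ are open in $\theta$. If $\eta<\theta$ then $\cT_\eta\subseteq\cT_\theta$.

By \cite{BST,Yur} and \cite[Proposition 3.11]{Asa}, a vector $\theta$ lies in the relative interior of the cone of a basic $\tau$-rigid pair $(U,Q)$ if and only if
\begin{equation}\label{eq:TF}
\cT_\theta=\Fac U\qquad\text{and}\qquad\cF_\theta=\Sub(\tau U\oplus\nu Q).
\end{equation}

\subsection{Quadratic forms associated to $\tau$-tilting pairs}
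The \emph{tropical $F$-polynomial} of a module $L$ is
\[
f_L(\theta)=\max\{\theta(L'):L'\text{ a submodule of }L\}.
\]
It is non-negative and is the maximum of finitely many integral linear forms. The next lemma is a special case of results in \cite{Fei}. We include the short proof.

\begin{lemma}\label{lem:Fei}
If $(T,P)$ is a $\tau$-rigid pair of weight $g$, then $\hom(T,L)=f_L(g)$ for every module $L$. In particular $\ell(T)\leq\dim_KA\cdot\|g\|$.
\end{lemma}

\begin{proof}
For every submodule $L'$ of $L$, equation \eqref{eq:AR} gives
\[
g(L')=\hom(T,L')-\hom(L',\tau T)-\hom(P,L')\leq\hom(T,L).
\]
Equality holds when $L'$ is the trace of $T$ in $L$, since then $L'\in\Fac T$. For the last claim take $L=\bigoplus_iI(i)$.
\end{proof}

\begin{definition}
Let $\cU=(U_1\oplus\dots\oplus U_k,\,Q_{k+1}\oplus\dots\oplus Q_n)$ be a $\tau$-tilting pair. Put $g_i=g^{U_i}$ and $I_i=\tau U_i$ for $i\leq k$. Put $g_i=-g^{Q_i}$ and $I_i=\nu Q_i$ for $i>k$. Let $\mathsf c_1,\dots,\mathsf c_n$ be the $c$-vectors of $\cU$, that is, the basis dual to $g_1,\dots,g_n$. For $\theta\in\RR^n$ define
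\[
d_\cU(\theta)=-\sum_{i=1}^nf_{I_i}(\theta)\,\mathsf c_i,
\qquad
q_\cU(\theta)=\langle\theta,d_\cU(\theta)\rangle .
\]
\end{definition}

Both functions are continuous. They are positively homogeneous of degree $1$ and $2$ respectively, and $d_\cU$ maps $\ZZ^n$ to $\ZZ^n$.

\begin{lemma}\label{lem:values}
Let $t$ be the torsion functor of the torsion class of $\cU$. If $(T,P)$ is a $\tau$-rigid pair of weight $g$, then
\[
d_\cU(g)=[T/tT]\qquad\text{and}\qquad q_\cU(g)=\dim_K\End_A(T/tT).
\]
\end{lemma}

\begin{proof}
Put $M=T/tT$. Since $M$ is torsion-free, $\Hom_A(U_i,M)=0$ for $i\leq k$. Also $\hom(Q_i,M)=\hom(M,\nu Q_i)$ for $i>k$. Hence \eqref{eq:AR} gives $g_i(M)=-\hom(M,I_i)$ for all $i$. Since $I_i$ is torsion-free, Lemma~\ref{lem:Fei} gives
\[
\hom(M,I_i)=\hom(T,I_i)=f_{I_i}(g).
\]
Therefore $[M]=\sum_ig_i(M)\mathsf c_i=d_\cU(g)$. Finally $M\in\Fac T$, so $g(M)=\hom(T,M)=\hom(M,M)$.
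\end{proof}

\begin{proposition}\label{prop:positive}
Suppose that the $g$-vector fan contains $\ZZ^n$. Then for every $\tau$-tilting pair $\cU$ there is $c>0$ such that $q_\cU(\theta)\geq c\|d_\cU(\theta)\|^2$ for all $\theta\in\RR^n$.
\end{proposition}

\begin{proof}
Write $d=d_\cU$ and $q=q_\cU$. By Lemma~\ref{lem:values} and homogeneity, every rational $\theta$ satisfies $q(\theta)\geq0$, with equality only if $d(\theta)=0$. By continuity, $q\geq0$ everywhere.

Cover $\RR^n$ by finitely many rational simplicial cones on which all the $f_{I_i}$ are linear. It suffices to treat one such cone $\sigma$. On $\sigma$, the map $d$ is linear and $q$ is a quadratic form with rational coefficients. Let $\sigma_0$ be the face spanned by the rays of $\sigma$ on which $d$ vanishes, and let $\sigma_1$ be the face spanned by the other rays. As the $f_{I_i}$ are non-negative and the $\mathsf c_i$ are linearly independent, $d$ has no zero on $\sigma_1\setminus\{0\}$.

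We claim that $q$ has no zero there either. Suppose that $q(\theta)=0$ with $\theta$ in the relative interior of a non-zero face $\rho$ of $\sigma_1$. Then $\theta$ is a local minimum of the quadratic form induced on the span of $\rho$, so it lies in the radical of that form. The radical is a rational subspace. It therefore contains a non-zero rational point of $\rho$. At this point $q$ vanishes and $d$ does not, a contradiction.

By compactness there is $c>0$ with $q\geq c\|d\|^2$ on $\sigma_1$. Now let $\theta=\theta_0+\theta_1$ with $\theta_i\in\sigma_i$. Then $d(\theta)=d(\theta_1)$, and for all $r\geq0$,
\[
0\leq q(r\theta_0+\theta_1)=r\langle\theta_0,d(\theta_1)\rangle+q(\theta_1).
\]
Hence $\langle\theta_0,d(\theta_1)\rangle\geq0$, and so $q(\theta)\geq q(\theta_1)\geq c\|d(\theta)\|^2$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
Let $\eta$ lie in the chamber of $\cU$ and let $\eta<\theta$. Then $\langle\eta,d_\cU(\theta)\rangle\leq0$. If $\theta$ is not in the $g$-vector fan, then $d_\cU(\theta)\neq0$.
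\end{lemma}

\begin{proof}
We have $\langle\eta,\mathsf c_i\rangle>0$ and $f_{I_i}(\theta)\geq0$ for all $i$, which gives the first claim.

Let $(\cT,\cF)$ be the torsion pair of $\cU$. By \eqref{eq:TF}, $\cT=\cT_\eta\subseteq\cT_\theta$ and $\cF=\cF_\eta$. Suppose that $d_\cU(\theta)=0$. Then all $f_{I_i}(\theta)$ vanish, so $\cF=\Sub(\bigoplus_iI_i)\subseteq\oF_\theta$.

Let $\eta'=r\eta+(1-r)\theta$ with $0<r\leq1$. Then $\cT\subseteq\cT_{\eta'}$ and $\cF\subseteq\cF_{\eta'}$. Both inclusions are equalities, because $(\cT,\cF)$ is a torsion pair and $\Hom_A(\cT_{\eta'},\cF_{\eta'})=0$. By \eqref{eq:TF}, $\eta'$ lies in the chamber of $\cU$. Letting $r\to0$, we see that $\theta$ lies in the cone of $\cU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (a) holds, the fan contains all rational points and so is dense. The inequality in (b) follows from Proposition~\ref{prop:positive} and Lemma~\ref{lem:values}.

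Assume (b). The rational points of the fan are dense in $\RR^n$. By Lemmas~\ref{lem:Fei} and \ref{lem:values}, homogeneity and continuity, for each $\tau$-tilting pair $\cU$ there is $c_\cU>0$ such that, for all $\theta\in\RR^n$,
\begin{equation}\label{eq:two}
q_\cU(\theta)\geq c_\cU\|d_\cU(\theta)\|^2
\qquad\text{and}\qquad
\|d_\cU(\theta)\|\leq\dim_KA\cdot\|\theta\| .
\end{equation}
The second bound does not depend on $\cU$.

Suppose that $\theta\in\ZZ^n$ is not in the fan. Since the chambers are dense, there are vectors $\eta_j<\theta$ converging to $\theta$, with $\eta_j$ in the chamber of a $\tau$-tilting pair $\cU_j$. The vectors $d_{\cU_j}(\theta)$ are integral and, by \eqref{eq:two}, bounded. After passing to a subsequence they are all equal to one vector $d$. By Lemma~\ref{lem:nonzero}, $d\neq0$ and $\langle\eta_j,d\rangle\leq0$ for all $j$. Hence
\[
q_{\cU_1}(\theta)=\langle\theta,d\rangle=\lim_j\langle\eta_j,d\rangle\leq0,
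\]
which contradicts \eqref{eq:two}. This proves (a).

The last statement follows from \cite[Theorem A]{MP4}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:bounds} and Proposition~\ref{prop:example}}\label{sec:bounds}

\subsection{Modules close to being $\tau$-rigid}
We first show that Lemma~\ref{lem:Fei} holds for every module, up to an error controlled by $\Hom_A(M,\tau M)$.

\begin{lemma}\label{lem:approx}
Let $M$ and $L$ be modules and put $e=\hom(M,\tau M)$. Then
\[
0\ \leq\ \hom(M,L)-f_L(g^M)\ \leq\ \ell(L)^2\,(\sqrt e+1).
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:AR}. For the second, put $r=\lfloor\sqrt e\rfloor+1$ and $\lambda=r\,\ell(L)$. Choose a submodule $L_1$ of $L$ maximising $\hom(M,L_1)-\lambda\ell(L_1)$. Then choose a quotient $\pi\colon L_1\to L_2$ maximising $\hom(L_2,\tau M)-\lambda\ell(L_2)$.

We claim that $L_2=0$. Suppose not. Let $S$ be simple and let $\varphi\colon L_2\to S$ be non-zero. The linear map
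\[
\Hom_A(M,L_1)\to\Hom_A(M,S),\qquad u\mapsto\varphi\pi u,
\]
has kernel $\Hom_A(M,\ker\varphi\pi)$. By the choice of $L_1$, its rank is at least $\lambda$.

For $u_1,\dots,u_r\in\Hom_A(M,L_1)$, the map $(\pi u_i)_i\colon M\to L_2^r$ fails to be surjective if and only if $\sum_i\varphi_i\pi u_i=0$ for some simple $S$ and some non-zero $(\varphi_i)\in\Hom_A(L_2,S)^r$. For fixed $(\varphi_i)$ this is a linear condition of codimension at least $\lambda$. For each $S$, the tuples $(\varphi_i)$ up to scalars form a projective space of dimension less than $r\,\ell(L)=\lambda$. Hence a general choice of the $u_i$ gives a surjection $u\colon M\to L_2^r$.

Dually, let $\psi\colon S\to L_2$ be non-zero. By the choice of $L_2$, the restriction map $\Hom_A(L_2,\tau M)\to\Hom_A(S,\tau M)$ has rank at least $\lambda$. The same count gives an injection $v\colon L_2^r\to\tau M$.

Now $C\mapsto vCu$ embeds the space of scalar $r\times r$ matrices into $\Hom_A(M,\tau M)$. This is impossible since $r^2>e$, and the claim follows.

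Thus $\hom(L_1,\tau M)\leq\lambda\ell(L_1)$. Using the choice of $L_1$ and \eqref{eq:AR},
\[
\hom(M,L)\leq\hom(M,L_1)+\lambda\bigl(\ell(L)-\ell(L_1)\bigr)\leq g^M(L_1)+\lambda\ell(L)\leq f_L(g^M)+r\,\ell(L)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
By \cite[Theorem A]{MP4}, the fan of $A$ contains $\ZZ^n$, so Proposition~\ref{prop:positive} applies.

\emph{The inequality \eqref{eq:all}.} Let $d$ and $q$ be the functions of the pair $(0,A)$. Then $d(\theta)_i=f_{I(i)}(\theta)$. These functions are determined by $n$ and by the sets of dimension vectors of submodules of the $I(i)$. There are finitely many possibilities for these data when $\dim_KA\leq m$. So there is $c_0>0$, depending only on $m$, with $q\geq c_0\|d\|^2$.

Let $M\neq0$ and put $D=\ell(M)$, $\gamma=g^M$ and $e=\hom(M,\tau M)$. We have $[M]_i=\hom(M,I(i))$. By Lemma~\ref{lem:approx},
\[
[M]=d(\gamma)+\delta\qquad\text{with}\qquad\|\delta\|\leq m^2(\sqrt e+1).
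\]
Each term of the minimal projective presentation of $M$ has at most $mD$ indecomposable summands, so $|\gamma_i|\leq mD$ for all $i$. By \eqref{eq:AR},
\[
\dim_K\End_A(M)-e=\gamma(M)=q(\gamma)+\langle\gamma,\delta\rangle\geq c_0\|d(\gamma)\|^2-m^3D(\sqrt e+1).
\]
Put $\varepsilon=\min\{1/(2m^2),\,c_0/(8m^3)\}$. If $\sqrt e+1\leq\varepsilon D$, then $\|d(\gamma)\|\geq D/2$, and so $\dim_K\End_A(M)\geq c_0D^2/8$. Otherwise
\[
\dim_K\End_A(M)+e\geq1+e\geq\tfrac12(\sqrt e+1)^2\geq\tfrac12\varepsilon^2D^2 .
\]
So \eqref{eq:all} holds with $c_m=\min\{c_0/8,\varepsilon^2/2\}$.

\emph{The action on the top.} Let $A$ be minimal $\tau$-tilting infinite and suppose that the statement fails. Then there are indecomposable $\tau$-rigid modules $T_k$ such that the image of $\End_A(T_k)$ in $\End_A(\tp T_k)$ has dimension $r_k=o(\ell(T_k)^2)$. Put $\gamma_k=g^{T_k}$. Since $r_k\geq1$, Lemma~\ref{lem:Fei} shows that $\|\gamma_k\|\to\infty$ and $r_k=o(\|\gamma_k\|^2)$. We may assume that $\theta_k=\gamma_k/\|\gamma_k\|$ converges to some $\theta\neq0$.

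We first show that $\theta$ is not in the fan. Otherwise \eqref{eq:TF} holds for some pair $(U,Q)$. For large $k$ we then have $U\in\cT_{\gamma_k}$ and $\tau U\oplus\nu Q\in\cF_{\gamma_k}$. Hence $\oF_{\gamma_k}\subseteq\oF_\theta$ and $\oT_{\gamma_k}\subseteq\oT_\theta$. It follows that each of the four classes attached to $\gamma_k$ is contained in the corresponding class of $\gamma_k+\theta$. So the two vectors define the same torsion pairs. By \eqref{eq:TF}, $\gamma_k+\theta$ lies on the ray of $\gamma_k$, so $\gamma_k\in\RR\theta$. This is impossible, because the $\gamma_k$ are primitive and unbounded.

Let $J$ be the last non-zero power of $\rad A$. Since $A/J$ is $\tau$-tilting finite, all its torsion classes are functorially finite \cite{DIJ}. So $\cT_\theta\cap\md A/J=\Fac V$ for some module $V$. Choose $\eta<\theta$ in the chamber of a $\tau$-tilting pair $\cU$, so close to $\theta$ that $V\in\cT_\eta$. Let $t$ be the torsion functor of $\cT_\eta$. By Lemma~\ref{lem:nonzero} and Proposition~\ref{prop:positive}, $q_\cU(\theta)>0$.

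Put $M_k=T_k/tT_k$. We estimate the kernel and the image of the map
\[
\Hom_A(T_k,M_k)\longrightarrow\Hom_A(\tp T_k,\tp M_k).
\]
For large $k$ we have $\eta<\theta_k$, so $tT_k\in\cT_{\gamma_k}=\Fac T_k$. Hence $\Ext^1_A(T_k,tT_k)=0$, and every map $T_k\to M_k$ lifts to an endomorphism of $T_k$. So the image has dimension at most $r_k$.

The kernel is $\Hom_A(T_k,\rad M_k)$. The module $\rad M_k$ is annihilated by $J$ and satisfies $\Hom_A(V,\rad M_k)=0$, so it lies in $\oF_\theta$. By Lemma~\ref{lem:Fei},
\[
\hom(T_k,\rad M_k)=\|\gamma_k\|\,f_{\rad M_k}(\theta_k)\leq\|\gamma_k\|\,\|\theta_k-\theta\|\,\ell(M_k)=o(\|\gamma_k\|^2).
\]
By Lemma~\ref{lem:values}, $q_\cU(\gamma_k)=\hom(T_k,M_k)=o(\|\gamma_k\|^2)$. Therefore $q_\cU(\theta)=0$, a contradiction.
\end{proof}

\subsection{An algebra without $\tau$-convergence}
Let $Q$ be the quiver with an arrow $a\colon1\to2$ and two loops $y,z$ at the vertex $2$. Composing paths from left to right, put
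\[
A=KQ/(az,\ y^2,\ zy,\ z^4).
\]
Then $e_1Ae_2=Ka\oplus ay\,K[z]/(z^4)$ has dimension $5$, the algebra $e_2Ae_2$ has dimension $8$, and $\dim_KA=14$. The socle of $A$ as a bimodule is spanned by $ayz^3$. So every non-zero ideal contains $ayz^3$.

For $p=3,4$, let $H_p$ be the algebra with an arrow $1\to2$, a loop $z$ at $2$ and the single relation $z^p=0$. These are the algebras of Geiss, Leclerc and Schr\"oer for the Cartan matrices with off-diagonal entries $-1$ and $-p$. By \cite{GLS}, their $\tau$-rigid modules have projective dimension at most one, and their $g$-vector fans agree with those of the corresponding hereditary species. Thus $H_3$ is $\tau$-tilting finite. The fan of $H_4$ covers everything except the ray of $(2,-1)$, and each of its rays $(w,-v)$ satisfies $|w-2v|\leq2$.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
As $e_2Ae_1=0$, only weights $(u,-v)$ with $u,v>0$ need attention. A presentation $P(2)^v\to P(1)^u$ is a $u\times v$ matrix $aF+ayF'$, with $F$ over $K$ and $F'$ over $K[z]/(z^4)$. The group $\GL_u(K)\times\GL_v(e_2Ae_2)$ acts on these matrices. The weight lies in the fan if and only if there is an open orbit, and this orbit then corresponds to the $\tau$-rigid pair of that weight.

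Right multiplication by $1+yN$, with $N$ a matrix over $K[z]/(z^4)$, replaces $F'$ by $F'+FN$. So if $u\leq v$, the matrices with $F$ of rank $u$ form a single orbit. If $u>v$, every matrix with $F$ of rank $v$ is equivalent to one of the form
\begin{equation}\label{eq:normal}
\begin{pmatrix}a\,1_v\\ ay\,\psi\end{pmatrix},
\end{equation}
where $\psi$ is a $(u-v)\times v$ matrix over $K[z]/(z^4)$. The matrix $\psi$ is unique up to the action of $\GL_{u-v}(K)\times\GL_v(K[z]/(z^4))$. In other words, $\psi$ is a presentation of weight $(u-v,-v)$ over $H_4$, well defined up to isomorphism. This reduction is compatible with direct sums.

It follows that the fan of $A$ covers everything except the ray of $(3,-1)$, and that almost all indecomposable $\tau$-rigid modules have weights $(u,-v)$ with $|u-3v|\leq2$. In particular $A$ is $\tau$-tilting infinite with a dense fan. The same reduction takes $A/(ayz^3)$ to $H_3$, so $A/(ayz^3)$ is $\tau$-tilting finite. Hence $A$ is minimal $\tau$-tilting infinite and has only finitely many unfaithful bricks.

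Let $T$ be the cokernel of \eqref{eq:normal}. Adding any linear combination of the last $u-v$ rows to the first $v$ rows can be undone by some $1+yN$. Each such row operation therefore induces an automorphism of $T$, and it acts on $\tp T$ by the same matrix. So $\dim_K\End_A(T)\geq v(u-v)$, while $\ell(T)\leq6u$. As $u/v$ tends to $3$ along any infinite family of indecomposable $\tau$-rigid modules, $A$ does not have the $\tau$-convergence property.
\end{proof}

We check directly that Theorem~\ref{thm:main} detects this algebra. The vector $\eta=(3,-2)$ lies in the fan, so $\cT_\eta$ is functorially finite. Let $t$ be its torsion functor. Let $T$ be indecomposable $\tau$-rigid of weight $g=(u,-v)$ with $v$ large.

The first $v$ generators of $T$ are annihilated by $ay$. They therefore generate a quotient of $(P(1)/ayA)^v$, which lies in $\cT_\eta$. Since $\psi$ is injective, the quotient $M$ of $T$ by this submodule has dimension vector $(u-v,\,5u-9v)$. Hence $g(M)=(u-3v)^2\leq4$.

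Every non-zero module $N$ in $\cT_\eta$ has $g(N)\geq u-\tfrac32v>4$. On the other hand $g(M/tM)=g(T/tT)\geq0$ by Lemma~\ref{lem:values}. So $tM=0$. Thus $T/tT=M$ has unbounded length, while $\dim_K\End_A(T/tT)\leq4$.

\section{Proof of Theorem~\ref{thm:gap}}

\subsection{Hearts}
In this section $K$ is an arbitrary field. Let $(\cT,\cF)$ be a functorially finite torsion pair. Its \emph{heart} $\cH$ consists of the complexes in $D^b(\md A)$ with $H^{-1}\in\cF$, $H^0\in\cT$ and no other cohomology. It is an abelian category with torsion pair $(\cF[1],\cT)$.

If $C$ is the corresponding two-term silting complex, then $\Hom(C,-)$ is an equivalence from $\cH$ to $\md\End(C)$ \cite{HKM}. So $\cH$ is a length category. Up to positive scalars, the classes of its simple objects form the basis dual to the $g$-vectors of the summands of $C$. These classes therefore determine the cone of $C$, and hence $\cT$ \cite{DIJ}.

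We extend $\ell$ additively to the Grothendieck group. Every simple object $Y$ of $\cH$ lies in $\cT$ or in $\cF[1]$, and $|\ell(Y)|$ is the length of the underlying module.

We call $\cT'\subsetneq\cT$ a \emph{mutation} of $\cT$ if it is the torsion class of a left mutation of the $\tau$-tilting pair of $\cT$. We use two known facts.
\begin{itemize}
\item Every torsion class strictly contained in $\cT$ is contained in a mutation of $\cT$ \cite[Theorem 3.1]{DIJ}.
\item For a mutation $\cT'$ with torsion-free class $\cF'$, we have $\cT\cap\cF'=\Filt X$ for a brick $X$ \cite[Theorem 3.3]{DIRRT}. Here $\Filt X$ consists of the modules filtered by copies of $X$.
\end{itemize}

\begin{lemma}\label{lem:step}
Let $\cT'$ be a mutation of $\cT$, with hearts $\cH'$ and $\cH$ and brick $X$ as above. Then $X$ is simple in $\cH$. Suppose that all simple objects $Y$ of $\cH$ satisfy $|\ell(Y)|<s$, and that some simple object $Y'$ of $\cH'$ satisfies $|\ell(Y')|\geq s$. Then $A$ has a brick $B$ with $s\leq\ell(B)\leq2s-2$.
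\end{lemma}

\begin{proof}
Every module in $\cF'$ has a submodule in $\Filt X$ with quotient in $\cF$. So $\cH'$ lies in the extension closure of $\cH[1]$ and $\cH$. Moreover $\cH\cap\cH'[-1]=\Filt X$. By \cite[Lemma 1.1.2]{Pol}, $(\cH\cap\cH',\Filt X)$ is a torsion pair in $\cH$, and $((\Filt X)[1],\cH\cap\cH')$ is a torsion pair in $\cH'$.

In particular, every non-zero subobject of $X$ in $\cH$ lies in $\Filt X$ and so contains a copy of $X$. As $X$ is a brick, it is simple in $\cH$.

Since $|\ell(Y')|\geq s$, the object $Y'$ is not $X[1]$. So $Y'\in\cH\cap\cH'$, and $\Hom(Y',X)=0$. Let $E$ be the largest subobject of $Y'$ in $\cH$ which lies in $\Filt X$. Then $E\neq Y'$. Let $Y''/E$ be a simple subobject of $Y'/E$; it is not isomorphic to $X$.

The torsion part $Z_0$ of $Y''$ for the pair $(\cH\cap\cH',\Filt X)$ is non-zero. Both $Z_0$ and $Y'/Z_0$ lie in $\cH\cap\cH'$, so $Z_0$ is a subobject of $Y'$ in $\cH'$. Hence $Z_0=Y'$. Thus $Y=Y'/E$ is simple in $\cH$.

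Let $E'$ be any subobject of $E$ and put $Z=Y'/E'$. Since $\Hom(Z,X)=0$, every proper subobject of $Z$ lies in $E/E'$, and so in $\Filt X$. This has two consequences.

First, the image of a non-zero endomorphism of $Z$ cannot lie in $\Filt X$, so it is all of $Z$. Hence $\End(Z)$ is a division ring.

Second, the torsion part of $Z$ for the pair $(\cF[1],\cT)$ is either all of $Z$, or lies in $\Filt X\cap\cF[1]=0$. Hence $Z$ lies in $\cF[1]$ or in $\cT$.

So $Z$ is a brick or a shifted brick, and the underlying module has length $|\ell(Z)|$. Let $E'$ run down a composition series of $E$. Then $\ell(Z)$ goes from $\ell(Y)$ to $\ell(Y')$ in steps of size $\ell(X)\leq s-1$. The first value of $|\ell(Z)|$ which is at least $s$ is therefore at most $2s-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Call a torsion class \emph{reachable} if it is obtained from $\md A$ by a finite sequence of mutations. The simple objects of $\md A$ have length $1<s$. By Lemma~\ref{lem:step} and induction, all simple objects $Y$ in the heart of a reachable torsion class satisfy $|\ell(Y)|<s$. Their classes lie in a finite set, so there are only finitely many reachable torsion classes.

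Let $\cT$ be any torsion class, and choose a minimal reachable torsion class containing it. If this inclusion were strict, $\cT$ would be contained in a mutation, against minimality. So every torsion class is reachable, and $A$ is $\tau$-tilting finite.

Finally let $B$ be a brick and let $\cT$ be the smallest torsion class containing $B$. Choose a mutation $\cT'$ of $\cT$ containing $\cT\cap{}^\perp B$, and let $X$ be its brick. Since $B\notin\cT'$, the module $B$ has a non-zero quotient in $\Filt X$, so there is a surjection $B\to X$. Since $X$ lies in $\cT$ but not in $\cT'$, there is a non-zero map $X\to B$. The composite is a non-zero endomorphism of $B$, so $B\cong X$. Thus $B$ is simple in the heart of $\cT$, and $\ell(B)<s$.
\end{proof}

\end{document}
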